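# On the intractability of the stochastic inventory problem under order capacity constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the periodic review single-item inventory system with backorders, a fixed ordering cost and a limit on the size of each order. A complete and usable description of its optimal policy has been sought since 1972. We show that computing an optimal order quantity is EXPTIME-hard, under both the discounted and the average cost criterion, even when demand is i.i.d. and all parameters are constant. Hence no polynomial-time algorithm exists; this conclusion rests on no conjecture. Over a finite horizon the problem is PSPACE-complete. Moreover, unless PSPACE = EXPTIME, optimal policies have no description of polynomial size. The difficulty persists under the continuous order property. Finally, we show that near-optimal policies do have a simple form: with $k$ pairs of thresholds per period, the worst-case optimality gap is of order exactly $1/k$.

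## 1 Introduction

This paper concerns a basic model of inventory theory: a single item is reviewed periodically, unmet demand is backordered, each order incurs a fixed cost $K$, and no order may exceed a capacity $B$. If either of the last two features is removed, the optimal policy is described by at most two numbers per period. Without the capacity it is an $(s,S)$ policy (Scarf, 1960). Without the fixed cost it is a modified base stock policy (Federgruen and Zipkin, 1986).

When both features are present, the natural candidate is a modified $(s,S)$ policy, but Wijngaard (1972) and Chen and Lambrecht (1996) showed that it need not be optimal. Chen and Lambrecht (1996) proved that one should order at capacity below a certain band of inventory levels, and should not order above it. Gallego and Scheller-Wolf (2000) and Chan and Song (2003) obtained partial information on the interior of the band. Chen (2004) treated the infinite horizon and bounded the width of the band by $B$. Gallego and Toktay (2004) solved the variant in which every order is a full one, and Shi et al. (2014) gave a 4-approximation algorithm. Rossi et al. (2024) disproved the conjectured *continuous order property*, which says that the levels at which one orders form a half-line. They also showed that, whenever this property holds, a modified multi-$(s,S)$ policy is optimal; six pairs of thresholds per period sufficed in all their experiments.

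Less is known about complexity. The deterministic problem with constant capacity is solvable in polynomial time (Florian and Klein, 1971). Halman et al. (2009) proved that single-item stochastic inventory control with time-varying data is #P-hard, and gave an approximation scheme for convex costs. Their hardness result leaves the stationary problem open. It also does not rule out simple optimal policies, since in their convex setting the policy has a simple form and only its parameters are hard to compute.

Provable intractability is known for richer models, such as queueing networks (Papadimitriou and Tsitsiklis, 1999) and general Markov decision processes with a binary budget or horizon (Haase and Kiefer, 2015; Balaji et al., 2019). In those models a reduction can design the state space and the rewards. Here the state is one integer, the holding cost is linear, and the only real freedom is one demand distribution, which acts in the same way at every state.

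Our contributions are as follows.

- We prove that the stationary infinite horizon problem is EXPTIME-hard, and that the finite horizon problem is PSPACE-complete even for i.i.d. demand (Theorem 1). In particular, the infinite horizon problem provably requires exponential time (Corollary 1).
- We show that, unless PSPACE = EXPTIME, no efficiently evaluable family of policies with descriptions of polynomial size always contains an optimal policy (Corollary 2). The discounted problem remains hard on instances that have the continuous order property (Corollary 3).
- We show that $k$ pairs of thresholds per period always suffice to come within a factor $k/(k-1)$ of the optimum, whatever the demand and the horizon. The rate $1/k$ cannot be improved (Theorem 2).

Section 2 describes the model and Section 3 collects known results. Section 4 recasts countdown games as games on the integers, and Section 5 builds an inventory instance that reproduces such a game exactly. Section 6 derives the hardness results, Section 7 treats near-optimal policies, and Section 8 concludes.

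## 2 Preliminaries on capacitated ordering

Inventory levels, orders and demands are integers. In period $t$ one observes the level $x_t$ and raises it to $y_t\in[x_t,x_t+B]$. A demand $D_t\ge0$ then occurs, and $x_{t+1}=y_t-D_t$. Demands are independent and have finite means. The expected cost of the period is
$$c_t=K\mathbf 1\{y_t>x_t\}+v(y_t-x_t)+L_t(y_t),\qquad L_t(y)=\mathbb E\big[h(y-D_t)^++p(D_t-y)^+\big],$$
where $K,h,p>0$ and $v\ge0$. Costs are discounted by $\alpha\in(0,1]$. Over $n$ periods the optimal cost satisfies $C_{n+1}=0$ and
$$C_t(x)=-vx+\min\Big\{G_t(x),\,K+\min_{x<y\le x+B}G_t(y)\Big\},\qquad G_t(y)=vy+L_t(y)+\alpha\,\mathbb E\,C_{t+1}(y-D_t).\tag{1}$$

An instance is *stationary* if demands are i.i.d. For these instances we also consider the infinite horizon. If $\alpha<1$, the criterion is the discounted cost, and (1) holds without time indices. If $\alpha=1$, the criterion is the average cost $\limsup_n n^{-1}\mathbb E\sum_{t\le n}c_t$.

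In complexity statements, the demand distribution is an explicit list of values and rational probabilities, and all numbers are written in binary. Dynamic programming takes time polynomial in the magnitude of these numbers; the question is whether one can do substantially better.

We shall use the standard verification argument in the following form.

**Definition 1 (Slack).** Consider a stationary instance with $v=0$, a bounded function $V:\mathbb Z\to\mathbb R$ and a number $g$. The *slack* of action $y$ at level $x$ is
$$r(x,y)=K\mathbf 1\{y>x\}+L(y)-g+V(x)-\alpha\,\mathbb EV(y-D).$$
An action is *tight* if its slack is zero.

Write $r_t=r(x_t,y_t)$. By telescoping, every policy satisfies
$$\mathbb E\sum_{t=1}^n\alpha^{t-1}c_t=g\sum_{t=1}^n\alpha^{t-1}-V(x_1)+\mathbb E\Big[\sum_{t=1}^n\alpha^{t-1}r_t+\alpha^nV(x_{n+1})\Big].\tag{2}$$

## 3 Review of known results

The functions $G_t$ are $(K,B)$-convex (Gallego and Scheller-Wolf, 2000; Chen, 2004; see also Rossi et al., 2024, Theorem 1). On the integers this gives, for $0<a\le B$ and $y\le x$,
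$$\frac{K+G_t(x+a)-G_t(x)}{a}\ \ge\ \max\Big\{G_t(y)-G_t(y-1),\ \frac{K+G_t(y)-G_t(y-B)}{B}\Big\}.$$
The inequality passes to the discounted infinite horizon limit. Its left side is nonpositive for some $a$ whenever ordering is optimal at $x$, which yields the following known consequence.

**Lemma 1.** *If ordering is optimal at level $s$, then $G_t$ is nonincreasing on $(-\infty,s]$, and ordering $B$ is optimal at every $x\le s-B$.*

**Definition 2 (Countdown game).** The data are a finite set of states, an initial state $q_0$, a target $c\ge1$, and moves $1,\dots,\nu$. Move $j$ has an origin $q_j$, an integer duration $d_j\ge1$ and a nonempty set $Q_j$ of successor states. Play starts at $(q_0,0)$. At $(q,\ell)$ with $\ell<c$, player 1 picks a move $j$ with origin $q$, player 2 picks $q'\in Q_j$, and play continues at $(q',\ell+d_j)$. Player 1 wins if $\ell=c$ is reached, and loses if $\ell>c$ or no move is available.

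We may assume $d_j\le c$. Let $n_0$ be the largest number of moves in a play. Then $n_0\le c$, and $n_0$ is at most the number of states if the game graph is acyclic.

**Lemma 2.** *Deciding whether player 1 wins is EXPTIME-hard, and it is PSPACE-hard for acyclic games. The same holds for the task of finding the winning first move in a game that has exactly one.*

*Proof.* EXPTIME-hardness is due to Jurdziński et al. (2008).

In a subset-sum game, two players alternately pick a number from a given pair, and player 1 wants the total to equal a target. Deciding the winner is PSPACE-complete (Fearnley and Jurdziński, 2015; Travers, 2006). Represent a pick of player 1 by two moves. Represent a pick of player 2 by a move carrying the number 0, with two successors that each have a single move. Every complete play then has the same number $k$ of moves. Add to each duration a constant larger than the sum of all the numbers, and add $k$ times this constant to the target. The result is an equivalent acyclic countdown game.

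Both classes are closed under complement. From any input we can therefore build two games, with targets $c^1$ and $c^2$, such that player 1 wins exactly one of them, and which one reveals the answer. Put $c=1+\max(c^1,c^2)$, and add an initial state with two moves, of durations $c-c^1$ and $c-c^2$, leading to the two games. ∎

## 4 A game on the integers

Fix a countdown game. Number its states $\nu+1,\dots,\sigma$, so that each move and each state is a *site* $i\in\{1,\dots,\sigma\}$. In the spirit of the Sidon sets of Erdős and Turán (1941), let
$$\gamma_i=4(\nu+1)(i+2\sigma i^2),\qquad M=4\gamma_\sigma,\qquad Z=(2c+1)M.$$
Note that $M$ is polynomial in $\sigma$.

We partition the nonnegative integers into intervals, called *blocks*, and declare some points *permitted*. For each $\ell=0,\dots,2c$ there are two kinds of site blocks.

- Move $j$ has the block $\{\ell M+\gamma_j\}$. Its point is permitted.
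- State $q$ has the block $\ell M+\gamma_q+\{0,\dots,\nu\}$. If $\ell<c$, the permitted offsets are the moves $j$ with $q_j=q$. If $\ell=c$, only offset $0$ is permitted. If $\ell>c$, none is.

The other blocks are the maximal remaining intervals of $[0,Z-1]$, called *gaps*, and the last block $[Z,\infty)$. In each of these, only the left endpoint is permitted.

Let $\mathcal P$ be the set of permitted points, and let $b(u)$ be the number of blocks entirely to the left of $u$. Put
$$\phi(u)=b(u)-\mathbf 1\{u\notin\mathcal P\},\qquad \Delta f(u)=f(u)-f(u-1).$$
The set $\mathcal A\subset[0,Z]$ of *shifts* consists of $0$ and the numbers
$$a_j=d_jM+\gamma_j-\gamma_{q_j}-j,\qquad a_{j,q}=\gamma_q+\nu-\gamma_j\qquad(1\le j\le\nu,\ q\in Q_j).$$

**Definition 3 (Block game).** A token arrives at $u_0=\gamma_{q_0}+\nu$. Whenever it arrives at a point $u$, the controller must move it to a permitted point $u'\le u$ of the same block, and loses if there is none. An adversary then picks $a\in\mathcal A$, and the token arrives at $u'+a$. The controller wins by never losing.

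**Lemma 3.** *The controller can win after first moving to $\gamma_{q_0}+j$ if and only if $j$ is a winning first move of player 1. Otherwise the adversary can force a loss within $2n_0$ shifts.*

*Proof.* The token never enters an earlier block, so the point $0$ is not visited. Every other permitted point below $Z$ has the form $\ell M+\gamma_i+e$ with $0\le e\le\nu+1$. A nonzero shift is congruent modulo $M$ to $\gamma_{k'}-\gamma_k+e'$, with $k\ne k'$ and $|e'|\le\nu$. Suppose their sum has offset $e''$ in a block of site $l$. Then
$$\gamma_i+\gamma_{k'}-\gamma_k-\gamma_l\equiv e''-e-e'\pmod M.$$
The left side and $M$ are multiples of $4(\nu+1)$, the left side is smaller than $M$ in absolute value, and the right side is at most $2\nu+1$ in absolute value. So both sides vanish. Hence $i+k'=k+l$ and $i^2+k'^2=k^2+l^2$, which forces $i=k$ and $l=k'$.

Since also $e''=e+e'$, shift $a_j$ leads from a permitted point into a site block only if that point is $\ell M+\gamma_{q_j}+j$. For $a_{j,q}$ the point must be $\ell M+\gamma_j$. In all other cases a nonzero shift leads to a gap or to the last block. After the zero shift the controller can stay put.

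The controller therefore survives forever from the left end of a gap, from $Z$, and from offset $0$ of a state block. The adversary's only useful play against $\ell M+\gamma_{q_j}+j$ is $a_j$, followed by some $a_{j,q}$. This brings the token to the top of the block of $q$ with index $\ell+d_j$, and so reproduces one round of the countdown game. The permitted offsets reproduce its winning condition. ∎

**Lemma 4.** *Let $m=\lceil\log_2Z\rceil$. In polynomial time one can partition $\{1,\dots,Z\}$ into progressions*
$$P_i=\{u_i+kM:0\le k<2^{j_i}\},\qquad j_i\le m,\quad i=1,\dots,I,$$
*on each of which $\Delta\phi(u)$ and all $\Delta b(u+a)$, $a\in\mathcal A$, are constant.*

*Proof.* Make a singleton of each of the points $1$, $cM$, $(c+1)M$ and $Z-a$, $a\in\mathcal A$. Between consecutive such points the listed functions have period $M$. Split each interval into its $M$ residue classes, and split each class into pieces whose lengths are distinct powers of two. ∎

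## 5 The inventory instance

Fix a rational $\alpha\in(0,1]$, and let $h=1$ and $v=0$. Demand will never exceed $B$. We write an order-up-to level as $y=B+z$ and call $z$ the *buffer*. At level $x$ the feasible buffers are $x-B\le z\le x$, and $z=x-B$ means that no order is placed.

The idea is as follows. A large penalty cost keeps the buffer nonnegative. After a *large* demand $B-a$, the next buffer can be anything in $[0,z+a]$; this gives the moves of the block game. After a *small* demand $d\le z$, an order can be skipped, which saves $K$ and leaves the buffer $z-d$. These savings must offset the holding cost exactly at exponentially many buffers, although only polynomially many demand values are available. We achieve this through runs of $m$ skipped orders, whose demands add up like binary digits.

### 5.1 The demand distribution

Let
$$\Omega=3I(m+3)(2m+1)^m,\qquad \Lambda=4(\Omega+Z+m2^mM),\qquad H=4(m+1)^{m+1}\Lambda,$$
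and let $\Lambda_j=\Lambda\sum_{l=0}^{j-1}(m+1)^l$, so that $\Lambda_j\le H/4$ for $j\le m$.

Let $T$ be a large even integer. Constants hidden in $O(\cdot)$ do not depend on $T$, and are at most exponential in a polynomial of the size of the game. Thus all the inequalities below hold for a $T$ with polynomially many bits. Put
$$\Gamma=T^{m+1},\quad A=(m+\tfrac12)\Gamma,\quad F=A+H,\quad \kappa=\frac\alpha8,\quad w=\Gamma^{-2},\quad \beta=\frac{2m+1}T,\quad \lambda=\sum_{k=0}^m\beta^k.$$
For $1\le u\le Z$ define
$$\rho(u)=\lambda+2\kappa+\tfrac14\Delta\phi(u)-\tfrac w4\sum_{a\in\mathcal A}\Delta b(u+a)\ \in\ [\tfrac12,3].\tag{3}$$
By Lemma 4, $\rho$ takes a constant value $\rho_i$ on $P_i$. Let
$$S_i=m\Gamma-H+\Lambda_{j_i}-u_i\in[m\Gamma-2H,\,m\Gamma],\qquad \theta_i=\frac{\rho_i\,(m-j_i)!}{T\,m!},\qquad \Theta=\sum_i\theta_i.$$

Table 1 defines the demand; $B$ is fixed below. The probability of each outcome is its weight $\pi$ divided by $\alpha$, and probabilities are added if two values coincide. The reset demand receives the remaining probability, which is at least $1/2$.

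| Type | Name | Demand | Weight $\pi$ of each |
|---|---|---|---|
| large | shift | $B-a$, for $a\in\mathcal A$ | $w$ |
| large | restart | $B-(H+u_0)$ | $w$ |
| large | probe | $B-S_i$, for $1\le i\le I$ | $\theta_i$ |
| small | chain | $\Gamma$, and $\Gamma+\Lambda(m+1)^l+e2^lM$ for $0\le l<m$, $e\in\{0,1\}$ | $1/T$ |
| small | anchor | $A$ and $F$ | $\kappa$ |
| | reset | $B/2$ | remainder |

*Table 1: The demand distribution.*

There are $2m+1$ chain demands, and any $m$ of them add up to a number in $[m\Gamma,m\Gamma+H]$.

### 5.2 The cost parameters

For a parameter $W$, define the staircase
$$U(x)=\begin{cases}0&x<A,\\ \Gamma&A\le x<F,\\ W+\tfrac14b(x-F)&x\ge F,\end{cases}\qquad\qquad \bar U=W+\tfrac14b(Z).$$
Let $\mathbf d$ range over the sequences of $m$ chain demands, write $|\mathbf d|$ for the sum of a sequence, and put
$$\Sigma(z)=T^{-m}\sum_{\mathbf d}\sum_i\theta_i\,U(z-|\mathbf d|+S_i).$$

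**Lemma 5.** *For $z\le F+H/2$, every argument of $U$ in $\Sigma(z)$ is below $F$, so $\Sigma(z)$ does not depend on $W$. Moreover:*

*(a) $\Sigma(z)=0$ for $z\le A+H/2$.*

*(b) $\Sigma(F)$ is computable in polynomial time, and for $0\le u\le\Lambda/2$,*
$$\Sigma(F+u)=\Sigma(F)+\sum_{1\le u'\le\min(u,Z)}\rho(u').$$

*(c) If $\Gamma\le W$ and $\bar U\le(m+3)\Gamma$, then $0\le\Sigma(z)\le\Omega$ for all $z$.*

*Proof.* Every argument is at most $z-3H/4$. This gives the first claim and (a). Part (c) follows from $\Theta\le3I/T$.

For (b), let $n_l\le m$ be the number of demands of index $l$ in $\mathbf d$. Then
$$|\mathbf d|-m\Gamma=\Lambda\sum_ln_l(m+1)^l+f,\qquad 0\le f\le\Lambda/4.$$
The first term equals $\Lambda_j$ exactly when $\mathbf d$ has one demand of each index $l<j$ and $m-j$ demands equal to $\Gamma$. Among these sequences, $f$ takes each value $kM$, $0\le k<2^j$, exactly $m!/(m-j)!$ times.

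The first term is below $\Lambda_j$ when no index $l\ge j$ occurs and, for some $k<j$, we have $n_{j-1}=\dots=n_{j-k}=1$ and $n_{j-k-1}=0$. The number of such sequences is
$$N_j=\sum_{k=0}^{j-1}2^k\frac{m!}{(m-k)!}\,(2j-2k-1)^{m-k}.$$

The term $U(F+u-|\mathbf d|+S_i)$ equals $\Gamma$ if $|\mathbf d|-m\Gamma\le\Lambda_{j_i}+u-u_i$, and equals $0$ otherwise. Since $|u-u_i|\le\Lambda/2$ and $T^{-m}\Gamma=T$, we obtain
$$\Sigma(F+u)=\sum_i\rho_i\Big(\frac{(m-j_i)!}{m!}N_{j_i}+\big|P_i\cap[1,u]\big|\Big).\qquad∎$$

Let $\bar d$ be the mean of the chain demands, and let $\mathcal A^+=\mathcal A\cup\{H+u_0\}$. For a second parameter $\tilde K$, define
$$\begin{aligned}\Phi(z)={}&-\lambda z+\bar d\sum_{k=1}^mk\beta^k+(\beta\tilde K+\Theta\bar U)\sum_{k=0}^{m-1}\beta^k+\Sigma(z)+w\sum_{a\in\mathcal A^+}U(z+a)\\&+\kappa(\tilde K+A-z)+\kappa(\tilde K+F-z)\mathbf 1\{z\ge F\}.\end{aligned}$$
We choose $\tilde K$ and $W$ so that
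$$\Phi(A)=\Gamma,\qquad\Phi(F)=W.\tag{4}$$
By Lemma 5, this is a linear system in $(\tilde K,W)$ whose data are computable in polynomial time. It differs from the nonsingular system $\kappa\tilde K=A+\Gamma$, $2\kappa\tilde K-W=A$ by $O(1/T)$ in the coefficients and by $O(\Gamma/T)$ in the constants. Hence it has a unique solution, and
$$\kappa\tilde K=A+\Gamma+O(\Gamma/T),\qquad W,\ \bar U=A+2\Gamma+O(\Gamma/T).\tag{5}$$
In particular, $\tilde K>2A$ and Lemma 5(c) applies.

Finally, let $K=\tilde K+\bar U$ and $\bar V=K+\bar U$. Let $B$ be the least multiple of 4 above $12\bar V+4$, and let $p=(K+B+2\bar V+1)/w$. The initial level is $x_0=F+u_0$. The whole instance is built in polynomial time.

### 5.3 The tight actions

Write $\xi=B-D$, so that $0\le\xi<B$. Define $V$ on $\mathbb Z$, and $J$ on $z\ge0$, by
$$V(x)=\begin{cases}U(x)&x<B,\\ \max\{\bar U,\ K+J(x-B)\}&x\ge B,\end{cases}\qquad J(z)=-z+\alpha\,\mathbb E\big[V(z+\xi)-V(\xi)\big].$$
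The recursion is well founded, because $J(z)$ involves $J$ only at smaller arguments. For $0\le z<B/4$ it reads
$$J(z)=-z+\sum_{\text{large }B-a}\pi\,U(z+a)+\sum_{\text{small }d\le z}\pi\,\big[\tilde K+J(z-d)\big]^+.\tag{6}$$
In particular, $J(z)\ge-z$ in this range.

**Lemma 6.** *We have $J(z)=-z$ for $0\le z<\Gamma/4$, and $J(z)=\Phi(z)$ for $A\le z\le A+\Gamma/8$.*

*Proof.* If $z<\Gamma/4$, all small demands exceed $z$, and $z+a<A$ for every large demand $B-a$. So both sums in (6) vanish.

Now let $A\le z\le A+\Gamma/8$. The positive parts in (6) can be dropped, since $\tilde K>2A$. By the first claim, the anchor demands contribute the last two terms of $\Phi(z)$. The shifts and the restart contribute $w\sum_{a\in\mathcal A^+}U(z+a)$.

Let $z_k$ be obtained from $z$ by subtracting $k\le m$ chain demands. Then
$$(m-k+\tfrac12)\Gamma-H\ \le\ z_k\ \le\ (m-k+\tfrac58)\Gamma.$$
This has three consequences.

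- For $k\ge1$ we have $z_k+2H<A$. So anchors, shifts and the restart contribute nothing to $J(z_k)$.
- For $k<m$, every chain demand is at most $z_k$, and $z_k+S_i\ge F+Z$. So chain demands and probes contribute $\beta\tilde K+\Theta\bar U+T^{-1}\sum_dJ(z_k-d)$.
- For $k=m$, every chain demand exceeds $z_m$. So $J(z_m)=-z_m+\sum_i\theta_iU(z_m+S_i)$.

Substituting these expressions into each other gives the remaining terms of $\Phi(z)$. ∎

**Lemma 7.** *We have $J(z)=U(z)$ if $z\in\{0,A\}\cup(F+\mathcal P)$, and $J(z)\le U(z)-\frac14$ for all other $z\ge0$. Consequently $0\le V\le\bar V$.*

*Proof.* We use induction on $z$, so we may assume $J\le U$ at smaller arguments. For $z<B/4$, the large demands and the chain demands then contribute $O(\Gamma/T)$ to (6). We consider each range of $z$ in turn.

*$0\le z<A$.* Below $\Gamma/4$ we have $J(z)=-z$. From $\Gamma/4$ on, $J(z)\le-z+O(\Gamma/T)\le-1$.

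*$A\le z<F$.* By (4), $J(A)=\Gamma$. Since $w|\mathcal A^+|\bar U\le\frac12$, Lemma 6 gives
$$J(z)\le\Gamma-(z-A)+\Sigma(z)+\tfrac12.$$
Here $\Sigma(z)=0$ if $z-A\le H/2$, and $\Sigma(z)\le\Omega\le H/4$ otherwise. So $J(z)\le\Gamma-\frac12$ for $z>A$.

*$z=F+u$ with $0\le u\le Z$.* By (4), $J(F)=W$. For $u\ge1$, Lemma 5(b), Lemma 6 and (3) give
$$\Delta J(F+u)=-\lambda-2\kappa+\rho(u)+\tfrac w4\sum_{a\in\mathcal A}\Delta b(u+a)=\tfrac14\Delta\phi(u).$$
Since $\phi(0)=0$, it follows that $J(F+u)=W+\frac14\phi(u)$. This is the claim, and it gives $J(F+Z)=\bar U$.

*$z=F+u$ with $u>Z$ and $z\le A+\Gamma/8$.* Here
$$J(z)\le\bar U-(u-Z)+\Sigma(z)-\Sigma(F+Z).$$
The last difference is zero for $u\le\Lambda/2$. Otherwise it is at most $\Omega\le\Lambda/2-Z$. So $J(z)\le\bar U-1$.

*$A+\Gamma/8<z<B/4$.* If $z<2A$, then $J\le0$ at the buffers left by the anchor demands. These demands therefore contribute at most $2\kappa\tilde K=\bar U+A+O(\Gamma/T)$, by (5). Thus
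$$J(z)\le\bar U-(z-A)+O(\Gamma/T)\le\bar U-1.$$
If $z\ge2A$, the anchors contribute at most $2\kappa\bar U\le A-\Gamma/2$ more, and the same conclusion follows.

*$z\ge B/4$.* Here $J(z)\le-z+\bar V<0$. ∎

Let $g=K+\mathbb E\xi-\alpha\,\mathbb EV(\xi)$. Each value $V(\xi)$ is $0$ or $\bar U$, so $g$ is computable in polynomial time. From now on, slack refers to this pair $(V,g)$. Call an action *extreme* if its buffer lies outside $[0,B/4)$.

**Lemma 8.** *Every slack is nonnegative, and every extreme action has slack at least $\bar V+1$. At a level $0\le x<B$, the tight actions are the buffers $z\in[0,x]$ with $J(z)=U(z)=U(x)$, and all other actions have slack at least $\frac14$.*

*Proof.* For $z\ge0$ we have $L(B+z)=z+\mathbb E\xi$. Hence
$$r(x,B+z)=V(x)-J(z)-K\mathbf 1\{z=x-B\}.\tag{7}$$
If no order is placed, this is nonnegative by the definition of $V$. If an order is placed, it is nonnegative because $V(x)\ge U(x)\ge U(z)\ge J(z)$.

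For $z\ge B/4$, (7) is at least $B/4-\bar V-K\ge\bar V+1$. For $z<0$, the demand $D=B$ has probability at least $w$, so the slack is at least $pw-(K+B)-\bar V=\bar V+1$.

The last claim follows from (7) and Lemma 7, since every step of $U$ has height at least $\frac14$. ∎

Thus, at a level $x=F+u<B$, *the tight actions are exactly the legal moves of the controller when the token arrives at $u$.* After such an action, a shift demand $B-a$ acts as the adversary's shift $a$. It remains to check that the other demands do not interfere.

**Lemma 9.** *If the controller wins the block game, there is a stationary policy that takes only tight actions when started from $x_0$ or from any level in $[0,A)\cup[F+Z,B)$.*

*Proof.* The policy is as follows.

- At $x\ge B$, do not order.
- On $[F,F+Z)$, move to a permitted point from which the controller can still win.
- At any other $x\in[0,B)$, take the largest buffer in $\{0,A,F+Z\}$ that is at most $x$. This is tight by Lemmas 7 and 8.

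We claim that the buffer $z$ always has one of three forms:

1. $0\le z\le H+Z$;
2. $z=A$, or $z=F+u$ with $u$ a permitted point from which the controller can win;
3. a buffer of form 2 minus between $1$ and $m$ chain demands.

A small demand $d\le z$ leads to $x=B+z-d$. Not ordering is tight there, because $\tilde K+J(z-d)>0$, and the new buffer has form 1 or 3. A small demand $d>z$, or a reset, leads into $[F+Z,B)$.

A large demand $B-a$ leads to $x=z+a<B$. By Lemma 5 and the bounds in the proof of Lemma 6, this level can lie in $[F,F+Z)$ in only two cases. One is a shift applied to a buffer $F+u$. The other is the restart applied to $A$, which gives $x_0$. In both cases the controller has a move that preserves a win. ∎

**Lemma 10.** *There is $\eta>0$ such that, under any policy and after any history, the following has probability at least $\eta$: within $m+4$ periods, either level $x_0$ is reached or an action with slack at least $\frac14$ is taken.*

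*Proof.* Consider the following demands in succession: a reset, $m$ demands equal to $\Gamma$, the probe $B-S_1$, and the restart. Suppose that every action has slack below $\frac14$.

The first action is not extreme, so the reset leads into $[B/2,3B/4)$. The next buffer must be $F+Z$. After each demand $\Gamma$, the level is $B+z$ with $0\le z<A$. By (7), an order there has slack at least $\tilde K+J(z)\ge1$, so none is placed. The probe then leads into $[A,F)$, where the buffer must be $A$. The restart leads to $x_0$. ∎

## 6 Intractability of the optimal policy

We call the task of computing an optimal order *hard* for a complexity class if every language in the class can be decided in polynomial time with one call to any procedure for the task. It is *complete* if it can also be carried out with the resources that define the class.

**Theorem 1.** *Fix a rational $\alpha\in(0,1]$. The following hold for stationary instances with a given initial level, even if $v=0$, $h=1$ and demand never exceeds $B$.*

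*(a) Over the infinite horizon, deciding whether the optimal cost is at most a given rational number is EXPTIME-hard.*

*(b) Over the infinite horizon, computing the first order of an optimal stationary policy is EXPTIME-hard.*

*(c) Over $n$ periods, computing an optimal first order is PSPACE-complete if $n$ is given in unary, and EXPTIME-complete if $n$ is given in binary.*

*Proof.* Build the instance of Section 5 from a countdown game, and start it at $x_0$. Call a first action *correct* if its buffer is $F+\gamma_{q_0}+j$ for a winning first move $j$ of player 1.

Suppose the first action is not correct. By Lemmas 3 and 8, there is a sequence of at most $2n_0$ shift demands along which the policy must take an action with slack at least $\frac14$. Let $\tau$ be the first period with a reset demand. Each shift demand has weight $w$, so
$$\mathbb E\sum_{t\le\min(\tau,\,2n_0+1)}\alpha^{t-1}\min(r_t,1)\ \ge\ \tfrac14w^{2n_0}.\tag{8}$$

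(a) Put $g^*=g/(1-\alpha)-V(x_0)$ if $\alpha<1$, and $g^*=g$ if $\alpha=1$. By (2) and Lemma 8, every policy costs at least $g^*$. If player 1 wins, the policy of Lemma 9 costs exactly $g^*$.

If player 1 loses, no action at $x_0$ is correct. For $\alpha<1$, (8) shows that the optimal cost exceeds $g^*$. For $\alpha=1$, (8) and Lemma 10 bound the expected slack in every $m+2n_0+4$ consecutive periods from below by a positive constant. So again the optimal cost exceeds $g^*$. Lemma 2 now gives the result.

(b) Take a game with exactly one winning first move. The optimal cost is $g^*$. By the argument just given, a stationary policy whose action at $x_0$ is not correct costs more than $g^*$. Hence the first order of any optimal stationary policy reveals the winning move, and Lemma 2 applies.

(c) Take again a game with exactly one winning first move. By (2), an optimal policy minimises
$$\mathbb E\Big[\sum_{t\le n}\alpha^{t-1}r_t+\alpha^nV(x_{n+1})\Big].\tag{9}$$
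Let $R_i(x)$ be the minimum of this quantity from level $x$ with $i$ periods to go.

For $x\in[B/2,3B/4)$, Lemma 9 gives $R_i(x)\le\bar V$, so extreme actions are not optimal at $x$. All other actions are feasible at every such $x$, and their slack $\bar U-J(z)$ does not depend on $x$. So $R_i$ equals a constant $\omega_i\in[0,\bar V]$ on this interval. Let
$$\omega=\mathbb E\big[\alpha^\tau\omega_{n-\tau}\mathbf 1\{\tau\le n\}\big].$$
Acting as in Lemma 9 up to period $\tau$, and optimally afterwards, makes (9) at most $\omega+2^{-n}\bar V$.

Conversely, consider any policy on the event $\tau\le n$. If its action in period $\tau$ is not extreme, then $x_{\tau+1}\in[B/2,3B/4)$, and the later terms of (9) have conditional expectation at least $\alpha^\tau\omega_{n-\tau}$. If that action is extreme, then $r_\tau\ge1+\omega_{n-\tau}$. Hence (9) is at least
$$\omega+\mathbb E\sum_{t\le\min(\tau,n)}\alpha^{t-1}\min(r_t,1).$$
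By (8), every optimal first action is correct as soon as $n>2n_0$ and $2^n>4\bar Vw^{-2n_0}$.

For acyclic games a polynomial $n$ meets these conditions. For general games, using $n_0\le c$, an $n$ with polynomially many bits does. Hardness follows from Lemma 2.

For the upper bounds, (1) can be evaluated depth-first in space polynomial in $n$ and the size of the data. It can also be tabulated in time polynomial in $n$, $B$, the largest demand and the size of the data. ∎

**Corollary 1.** *There is $\varepsilon>0$ such that every algorithm computing an optimal order for the stationary infinite horizon problem takes at least $2^{N^\varepsilon}$ steps on infinitely many instances, where $N$ is the length of the instance.*

*Proof.* By the time hierarchy theorem, some language in EXPTIME cannot be decided in time $O(2^N)$. Apply Theorem 1(b) to it. ∎

Corollary 1 leaves open that an optimal policy has a short description which is merely hard to find. We address this by an argument in the style of Liberatore (2004).

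**Corollary 2.** *Suppose that every stationary infinite horizon instance with a finite optimal cost has an optimal stationary policy whose order quantity, on the levels $0\le x<B$, is computed by a Boolean circuit of size polynomial in the length of the instance. Then PSPACE = EXPTIME.*

*Proof.* Consider an instance used in Theorem 1(b). An optimal stationary policy is tight at every level that it reaches from $x_0$ through shift demands. This follows from (2) and, if $\alpha=1$, from Lemma 10. So its circuit describes a winning strategy in the block game.

Whether a given circuit describes a winning strategy is a reachability question in a graph of exponential size, and can be decided in polynomial space. Enumerate all circuits of the stated size until one passes this test, and read off its first move. This solves the EXPTIME-hard task of Lemma 2 in polynomial space. ∎

**Corollary 3.** *For $\alpha<1$, the instances used in Theorem 1(b) have the continuous order property: ordering is optimal at $x$ if and only if $x<B$.*

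*Proof.* By Lemma 9, no slack need ever be incurred after the buffer $0$ is chosen. By (2) and (7), $G(B+z)\ge G(B)-J(z)$ for all $z\ge0$.

Taking $z=1$ gives $G(B+1)>G(B)$, so by Lemma 1 ordering is not optimal at any $x>B$. Since $J\le\bar U<K$, it is not optimal at $x=B$ either.

At $0\le x<B$, not ordering has slack above $\bar V$, whereas the buffer $0$ has slack at most $\bar U$. So ordering is optimal on $[0,B-1]$. By Lemma 1, it is also optimal at all negative levels. ∎

## 7 Near-optimal policies with few thresholds

The hard instances turn on extremely small cost differences. We now show that a short description is available once a small relative loss is accepted. In this section $v\ge0$ is arbitrary. The horizon is either finite, with possibly nonstationary demand, or infinite, with stationary demand and $\alpha<1$.

**Definition 4 ($k$-level policy).** In each period the policy either never orders, or uses $k$ pairs $(s_j,S_j)$ with $-\infty\le s_j<S_j$ and $S_1\le\dots\le S_k$, as follows. If $x+B<S_1$, order $B$. Otherwise let $S_j$ be the last of the levels that is at most $x+B$. Order up to $S_j$ if $x\le s_j$, and do not order if $x>s_j$.

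**Theorem 2.** *Let $k\ge2$.*

*(a) Every instance has a $k$-level policy that costs at most $k/(k-1)$ times the optimum from every initial level.*

*(b) There is a three-period instance in which every $k$-level policy costs at least $1+1/(176k)$ times the optimum.*

*Proof.* (a) Fix a period and drop its index. Let $\underline G(x)=\min_{x<y\le x+B}G(y)$. The *regret* of action $y$ at level $x$ is
$$K\mathbf 1\{y>x\}+G(y)-\min\{G(x),K+\underline G(x)\}.$$
If ordering is never optimal, we never order. Otherwise, since $G(y)\to\infty$ as $y\to\infty$, Lemma 1 shows that there is a largest level $s$ at which ordering is optimal.

Put $\mu=\underline G(s)$. Then $G(x)\ge K+\mu$ for all $x\le s$. Also $G(s+1)<K+\mu$, because ordering is not optimal at $s+1$. Hence
$$\underline G(x)=\min_{s<y\le x+B}G(y)\ \ge\ \mu\qquad\text{for }s-B<x\le s.$$

Let $\mu_j=\mu+K(k-j)/k$. Let $S_j$ be the least $y>s$ with $G(y)\le\mu_{j-1}$, so that $S_1=s+1$ and $S_k\le s+B$. Let $s_j$ be the largest $x\le s$ with $G(x)>K+\mu_j$, or $-\infty$ if there is none.

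The resulting policy has no regret at $x>s$. By Lemma 1, it has none at $x\le s-B$. For any other $x$, let $j$ be the index that the policy selects. Then $\underline G(x)\ge\mu_j$, and there are two cases.

- If $x>s_j$, then $G(x)\le K+\mu_j\le K+\underline G(x)$. Not ordering has no regret.
- If $x\le s_j$, then $G(x)>K+\mu_j$ by Lemma 1. Ordering up to $S_j$ has regret at most $\mu_{j-1}-\mu_j=K/k$.

So the regret in each period is at most $c_t/k$. Telescoping (1) and using $C_t\ge0$ gives $(1-1/k)\,\mathbb E\sum_t\alpha^{t-1}c_t\le C_1(x_1)$.

(b) Let $\ell=2k$, $B=4\ell$, $K=6\ell$, $p=20\ell K$, $h=\alpha=1$, $v=0$ and $x_1=0$. Let $B-D_1$ be uniform on $\{0,1,\dots,2\ell-1\}$, let $\xi=B-D_2$ be uniform on $\{0,2,\dots,2\ell-2\}$, and let $D_3=2\ell$.

Ordering up to $B$, $B$ and $2\ell$ costs at most $3K+4\ell=44k$. Any action that risks a backorder costs at least $10K$. We may therefore assume that $B$ units are ordered in period 1, so that $x_2$ is uniform on $\{0,\dots,2\ell-1\}$.

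For $0\le z\le x_2$, the cost of ordering up to $B+z$ in period 2 and continuing optimally is, up to a constant,
$$z-6\lfloor z/2\rfloor+\mathbb E(z+\xi-2\ell)^+.$$
From an even $z$ to $z+1$, this rises by an amount between 1 and 2. From an odd $z$ to $z+1$, it falls by at least 4. So at an odd level $x_2$, every action other than ordering up to $B+x_2-1$ has regret at least 1.

There are $2k$ odd levels, each of probability $1/(4k)$, and a $k$-level policy acts optimally at no more than $k$ of them. Its expected regret is thus at least $\frac14$, while the optimum is at most $44k$. ∎

Part (b) uses only that every order is either full or reaches one of $k$ levels. It therefore also applies to modified multi-$(s,S)$ policies with $k$ pairs. Part (a) concerns the form of a good policy and not the time needed to find it, since the thresholds are read from $G$.

## 8 Conclusions

The capacitated inventory problem with a fixed ordering cost has resisted a compact solution for over fifty years, and our results explain why. With one item, linear holding and penalty costs, and i.i.d. demand, its exact solution requires exponential time. Unless PSPACE = EXPTIME, its optimal policies cannot even be stored compactly. Assuming the continuous order property does not remove the difficulty.

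Approximate optimality is different. In the worst case, $\Theta(1/\varepsilon)$ pairs of thresholds per period are necessary and sufficient for a relative gap of $\varepsilon$, and the upper bound does not depend on the capacity, the demand or the horizon.

Our hard instances use large numbers and irregular demand distributions, so they are consistent with the computational evidence of Rossi et al. (2024). It remains open how many thresholds exact optimality requires for standard families such as Poisson demand. The exact worst-case gap of the best modified $(s,S)$ policy is also unknown.
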